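\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\{-1,1\}^n}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bZ}{\boldsymbol{Z}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Inf}{Inf}

\title{Binary search suffices\\ for testing monotonicity of halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

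\begin{document}
\maketitle

\begin{abstract}
Chen, Servedio, Tan and Waingarten proved that a halfspace over $\bn$ can be tested
for monotonicity, with one-sided error, using $\poly(\log n,1/\eps)$ adaptive queries.
We give a short, self-contained proof of their theorem. Our algorithm accesses the
function only through binary searches, and its analysis rests on two classical facts:
the Littlewood--Offord inequality and the noise stability of halfspaces.
It makes $O(\log^7 n/\eps^5)$ queries, compared with the earlier
$\tilde O(\log^{42}n/\eps^{90})$.
\end{abstract}

\section{Introduction}

A monotonicity tester queries an unknown $f\colon\bn\to\bits$ and must decide whether
$f$ is monotone or $\eps$-far from every monotone function. Goldreich et
al.~\cite{GGL+00} solved this problem with $O(n/\eps)$ queries, and a line of work
leading to Khot, Minzer and Safra~\cite{KMS15} lowered the bound to
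$\tilde O(\sqrt n/\eps^2)$. Both testers are non-adaptive. For such testers
$\Omega(n^{1/2-\delta})$ queries are necessary for every constant $\delta>0$, even when
$f$ is promised to be a halfspace, or \emph{linear threshold function}
(LTF)~\cite{CDST15}.

\paragraph{Adaptive testers.}
For general functions, adaptive testers also need polynomially many
queries~\cite{BB16,CWX17a}. LTFs behave differently. Belovs and Blais~\cite{BB16} showed
that $\log n+O_\eps(1)$ adaptive queries suffice when each weight is $O(1/\sqrt n)$ times
the Euclidean norm of the weight vector. Chen, Servedio, Tan and
Waingarten~\cite{CSTW17} then handled all LTFs with
$\tilde O(\log^{42}n/\eps^{90})$ queries, so adaptivity gives an exponential saving for
this class. We prove their theorem by a much shorter argument, which also yields a smaller
polynomial.

\begin{theorem}[Main]\label{thm:main}
Let $n\ge2$. There is an adaptive algorithm that receives $\eps\in(0,1)$ and black-box
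access to an LTF $f\colon\bn\to\bits$, makes $O(\log^7 n/\eps^5)$ queries, and behaves as
follows.
\begin{itemize}
\item On a monotone $f$, it always outputs ``monotone.''
\item On an $f$ that is $\eps$-far from monotone, it outputs ``non-monotone'' with
probability at least $2/3$.
\end{itemize}
\end{theorem}

\subsection{A high-level overview of the algorithm}

Let $f(x)=\sign(w\cdot x-\theta)$ be far from monotone. Binary search between two points
with different values finds an edge on which $f$ changes value. This edge violates
monotonicity exactly when the weight of its direction is negative. If some variable of
negative weight has large influence, a search along a short random path has a good chance
of finding it, because LTFs are noise stable. Otherwise we create such a variable by
restricting $f$.

By pigeonhole, there are $s$ negative weights of magnitude at least $\tau$, where
$s\tau^2$ is at least a $1/O(\log n)$ fraction of the total squared negative weight.
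We guess $s$ and set aside a sparse random set $S$ of variables, hoping that it contains
one of these $s$ variables and little other weight. We fix the variables in $S$ at random
and look for an edge on which the function changes value and whose weight is at most
$\tau/4$. The endpoints of such a \emph{light} edge are very close to the separating
hyperplane. If we now freeze the variables outside $S$ at an endpoint and release those
in $S$, the negative variable in $S$ is likely to have constant influence.

\subsection{How light edges are found}

We obtain lighter and lighter edges by alternating two observations. Both come from the
Littlewood--Offord inequality, and we ignore $\poly(\log n,1/\eps)$ factors in stating
them.
\begin{enumerate}
\item \emph{Edges in distinct directions are mostly light.} Since $f$ is far from
monotone, a random set $T$ of density $p$ contains few weights larger than
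$\tau\sqrt{ps}$. So if we find edges in many distinct directions of $T$, a random one of
them is lighter than $\tau\sqrt{ps}$.
\item \emph{One light edge yields edges in many distinct directions.} Take an edge much
lighter than $\tau\sqrt{ps}$ and translate it by flipping a random subset of $T$. The
roughly $ps$ large negative weights in $T$ are likely to push both endpoints to the same
side of the hyperplane. One endpoint has then changed value, and binary search finds an
edge in a direction of $T$. We delete this direction from $T$ and repeat. No negative
weight is ever deleted, since finding one ends the test.
\end{enumerate}
Halving $p$ at each stage, we reach an edge of weight at most $\tau/4$ within $O(\log n)$
stages.

\subsection{Relation to previous work}

The closest work is \cite{CSTW17}. From it we take the plan of thinning out the variables
in $O(\log n)$ random halving stages (compare also \cite{RS15}) and of discarding
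variables once they are known to be positive. The link between distance to monotonicity
and squared negative weight appears there and in \cite{BB16}. The algorithm of
\cite{CSTW17} carries from stage to stage a restriction that must remain regular, balanced
and substantially negative. Maintaining these properties involves estimating Fourier
coefficients, comparing two notions of regularity, and several Berry--Ess\'een
computations. Here the object passed between stages is a single edge, the invariant is an
upper bound on its weight, and none of that machinery is needed.

Several of our components are borrowed. Binary search as a monotonicity tester is due to
\cite{BB16}. Our subroutine {\tt Probe} is a variant of the random-walk tester of
Chakrabarty and Seshadhri~\cite{CS19}. Its analysis follows their argument and the
persistence idea of \cite{KMS15}, with Peres's theorem in place of a bound on total
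influence. Discovering new directions by re-randomizing the undiscovered ones and then
searching is the method of Blais~\cite{Bla09} for juntas and of Khot and
Shinkar~\cite{KS16} for unateness; see also the edge search in \cite{CWX17b}.
Littlewood--Offord bounds were applied to the weights of LTFs in \cite{DS09}. What we add
is the descent to a light edge and the reduction of the testing problem to that descent.

\subsection{Organization}

Section~\ref{sec:background} fixes notation and recalls the two classical facts, with
proofs. Section~\ref{sec:structure} describes the weights of an LTF that is far from
monotone. Section~\ref{sec:tools} gives the subroutines, and Section~\ref{sec:algorithm}
assembles them to prove Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

Throughout, $L=\lceil\log_2 n\rceil+2$. Random variables are in boldface, and $\bx,\by$ are
uniform in $\bn$ unless stated otherwise. A \emph{$p$-random subset} of $A$ contains each
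element of $A$ independently with probability $p$. For $R\subseteq[n]$, the point
$x^{\oplus R}$ is $x$ with the coordinates in $R$ flipped, and
$x^{\oplus j}=x^{\oplus\{j\}}$. We write $\dist(f,g)=\Pr[f(\bx)\ne g(\bx)]$ and
$\Inf_j(f)=\Pr[f(\bx)\ne f(\bx^{\oplus j})]$. A function is \emph{$\eps$-far from monotone}
if its distance from every monotone function exceeds $\eps$.

\subsection{LTFs, edges and restrictions}

An LTF is a function $f(x)=\sign(w\cdot x-\theta)$, where $\sign(0)=1$. We fix one
representation $(w,\theta)$ for use in the analysis. The \emph{edge} $\{x,x^{\oplus j}\}$
has \emph{direction} $j$ and \emph{weight} $w_j$, and it is \emph{bi-chromatic} if
$f(x)\ne f(x^{\oplus j})$. A bi-chromatic edge has nonzero weight, and each of its
endpoints $x$ satisfies
\begin{equation}\label{eq:margin}
|w\cdot x-\theta|\le 2|w_j|.
\end{equation}
It is \emph{anti-monotone} if $f=1$ at the endpoint with $x_j=-1$. This happens exactly
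when $w_j<0$.

For $S\subseteq[n]$ and $y\in\bn$, let $f_{S\gets y}(x)$ be the value of $f$ at the point
that agrees with $y$ on $S$ and with $x$ elsewhere. We regard this \emph{restriction} as an
LTF over $\bn$, whose weights are those of $f$ with the weights in $S$ replaced by zero.
A query to it costs one query to $f$, and an anti-monotone edge of it gives one of $f$.

\subsection{Two classical results}

\begin{fact}[Littlewood--Offord inequality, Erd\H{o}s~\cite{Erd45}]\label{fact:LO}
Suppose that at least $r\ge1$ coordinates of $a\in\mathbb{R}^n$ have magnitude at least
$t>0$. Then every interval $I$ of length $\ell$ satisfies
$\Pr[a\cdot\bx\in I]\le\big(1+\ell/(2t)\big)/\sqrt r$.
\end{fact}

\begin{proof}
Fix all variables but $r$ such ones, whose coefficients we may assume positive. The points
of $\bits^r$ whose sum lies in a given half-open interval of length $2t$ form an antichain.
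By Sperner's theorem there are at most $\binom{r}{\lfloor r/2\rfloor}\le2^r/\sqrt r$ of
them. At most $1+\ell/(2t)$ such intervals cover $I$.
\end{proof}

\begin{fact}[Noise stability, Peres~\cite{Per04}]\label{fact:peres}
Let $f$ be an LTF, $M$ a positive integer, and $\bR$ a $(1/M)$-random subset of a set
$A\subseteq[n]$, independent of $\bx$. Then
$\Pr[f(\bx)\ne f(\bx^{\oplus\bR})]\le1/\sqrt M$.
\end{fact}

\begin{proof}
We follow \cite[Section 5.5]{OD14}. Throw the elements of $A$ independently into $M$
equally likely bins. For $v\in\bits^M$, let $h(v)$ be the value of $f$ at $\bx$ after
flipping every bin $l$ with $v_l=-1$. For each $l$, the probability to be bounded equals
$\E[\Inf_l(h)]$. For every outcome of $\bx$ and the bins, $h$ is an LTF. So for uniform
$\bv$ we have $\sum_l\Inf_l(h)=\sum_l|\E_{\bv}[h(\bv)\bv_l]|\le\sqrt M$, by Cauchy--Schwarz
and Parseval.
\end{proof}

\section{Structural results about LTFs}\label{sec:structure}

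The first lemma says that an LTF that is far from monotone is sensitive to its negative
variables, and so cannot have many large positive weights.

\begin{lemma}\label{lem:structure}
Let $g(x)=\sign(w\cdot x-\theta)$ be $\delta$-far from monotone. Let $N=\{j:w_j<0\}$, and
let $\sigma>0$ satisfy $\sum_{j\in N}w_j^2\le\sigma^2$.
\begin{enumerate}
\item[(a)] If $T\supseteq N$ and $\bR$ is a $(1/2)$-random subset of $T$, then
$\Pr[g(\bx)\ne g(\bx^{\oplus\bR})]\ge\delta$.
\item[(b)] For $0<t\le\sigma$, at most $4\sigma^2/(\delta t)^2$ indices $j$ have
$w_j\ge t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability in (a) equals $\E[\dist(g,g_{T\gets\by})]$, and every $g_{T\gets y}$ is
monotone.

For (b), suppose there are $r\ge1$ such indices, and apply (a) with $T=N$. Put
$\bZ=\sum_{j\in\bR}w_j\bx_j$, so that $\E|\bZ|\le(\E\bZ^2)^{1/2}\le\sigma$. Once $\bR$ and
$(\bx_j)_{j\in N}$ are fixed, the event $g(\bx)\ne g(\bx^{\oplus\bR})$ confines
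$\sum_{j\notin N}w_j\bx_j$ to an interval of length $2|\bZ|$. Fact~\ref{fact:LO} gives
$\delta\le(1+\sigma/t)/\sqrt r\le2\sigma/(t\sqrt r)$.
\end{proof}

The second lemma selects the scale at which we will look for a negative weight.

\begin{lemma}\label{lem:scale}
If $f(x)=\sign(w\cdot x-\theta)$ is $\eps$-far from monotone, then there are a power of two
$s\le n$ and a number $\tau>0$ such that at least $s$ weights are at most $-\tau$, and
\[
\sum_{j:\,w_j<0}w_j^2\le Ls\tau^2,\qquad\quad
\sum_{j\in[n]}\min(w_j^2,\tau^2)\le\frac{5L^2s\tau^2}{\eps^2}.
\]
\end{lemma}

\begin{proof}
Let $b_1\ge b_2\ge\cdots$ be the magnitudes of the negative weights; there is at least one.
Grouping the indices into blocks $[s,2s)$ gives $\sum_r b_r^2\le\sum_{s=1,2,4,\dots}sb_s^2$.
The last sum has at most $L$ terms. Choose $s$ to give the largest term, and set $\tau=b_s$
and $\sigma=\tau\sqrt{Ls}$. This proves all but the last inequality.

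Let $a_1\ge a_2\ge\cdots$ be the positive weights. Lemma~\ref{lem:structure}(b) with
$t=\min(a_r,\tau)$ gives $\min(a_r^2,\tau^2)\le4\sigma^2/(\eps^2r)$. Since
$\sum_{r\le n}1/r\le L$, the positive weights contribute at most $4L\sigma^2/\eps^2$ to the
sum. The negative ones contribute at most $\sigma^2$.
\end{proof}

\section{Algorithmic tools for LTFs}\label{sec:tools}

All our queries are made by the following binary search. To \emph{reject} means to halt
the entire algorithm with output ``non-monotone.''

\begin{framed}
\noindent Subroutine {\tt Search}$(g,x,R)$

\smallskip\noindent{\bf Input:} Oracle access to $g$, a point $x$ and a set
$R\subseteq[n]$. Write $x^{(c)}=x^{\oplus(R\cap[c])}$ for $0\le c\le n$.
\begin{enumerate}
\item Set $a=0$ and $b=n$. If $g(x^{(a)})=g(x^{(b)})$, return nothing.
\item While $b-a>1$, let $c=\lfloor(a+b)/2\rfloor$; set $a=c$ if $g(x^{(c)})=g(x^{(a)})$,
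and $b=c$ otherwise.
\item If the edge $\{x^{(a)},x^{(b)}\}$ is anti-monotone, reject. Otherwise return it.
\end{enumerate}
\end{framed}

{\tt Search} makes at most $L$ queries. If $g$ is an LTF and $g(x)\ne g(x^{\oplus R})$, it
either rejects or returns a bi-chromatic edge of positive weight whose direction lies
in $R$.

\subsection{Finding an influential variable of negative weight}

\begin{framed}
\noindent Subroutine {\tt Probe}$(g,\eta)$

\smallskip\noindent{\bf Input:} Oracle access to an LTF $g$ and a parameter $0<\eta\le1$.

\smallskip\noindent Let $M=\lceil4L^2/\eta^2\rceil$. Repeat $\lceil4M/\eta\rceil$ times:
draw a uniform $\bx$ and a $(1/M)$-random $\bR\subseteq[n]$, and call
{\tt Search}$(g,\bx,\bR)$.
\end{framed}

\begin{lemma}\label{lem:probe}
{\tt Probe}$(g,\eta)$ makes $O(L^3/\eta^3)$ queries. If some variable $i$ has negative
weight and $\Inf_i(g)\ge\eta$, then it rejects with probability at least $5/6$.
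\end{lemma}

\begin{proof}
The query bound is immediate. Consider one repetition and condition on $i\in\bR$, an event
of probability $1/M$. Let $J$ consist of $0$, $n$, and the midpoints that {\tt Search}
would examine if it always kept the half with $a<i\le b$. The set $J$ is not random, and
$|J|\le L$. The search ends in direction $i$, and so rejects, provided that
$g(\bx^{(i-1)})\ne g(\bx^{(i)})$ and that for every $c\in J$,
\[
g(\bx^{(c)})=g(\bx^{(i-1)})\ \text{ if }c<i,\qquad\quad
g(\bx^{(c)})=g(\bx^{(i)})\ \text{ if }c\ge i.
\]
Each $\bx^{(c)}$ is uniform and independent of $\bR$, so the first condition holds with
probability $\Inf_i(g)$. In each of the other conditions, the two points differ on a
$(1/M)$-random subset of a fixed interval not containing $i$. By Fact~\ref{fact:peres},
each of them fails with probability at most $1/\sqrt M$. A repetition therefore rejects
with probability at least $(\eta-L/\sqrt M)/M\ge\eta/(2M)$, and all repetitions fail with
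probability at most $e^{-2}<1/6$.
\end{proof}

\subsection{Finding a light edge}

\begin{framed}
\noindent Subroutine {\tt Descend}$(g,\delta)$

\smallskip\noindent{\bf Input:} Oracle access to an LTF $g$ and a parameter
$0<\delta\le1/4$.

\noindent{\bf Output:} The list of selected edges (unless it rejects).

\smallskip\noindent Let $m=\lceil10^5L^2/\delta^2\rceil$ and $U=\bn$. For
$k=0,1,\dots,L-1$, run the following \emph{stage}:
\begin{enumerate}
\item Draw a $2^{-k}$-random subset $\bT_k$ of $[n]$, and set $T=\bT_k$.
\item Make $\lceil2m/\delta\rceil$ \emph{attempts}. In each, draw a uniform $\bx\in U$ and a
$(1/2)$-random $\bR\subseteq T$, and call {\tt Search}$(g,\bx,\bR)$. If it returns an edge,
record the edge and delete its direction from $T$.
\item If this stage recorded no edge, stop. Otherwise \emph{select} one of the edges it
recorded uniformly at random, and let $U$ be the set of its two endpoints.
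\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:descend}
{\tt Descend}$(g,\delta)$ makes $O(L^4/\delta^3)$ queries and selects at most $L$ edges.
Suppose that $g(x)=\sign(w\cdot x-\theta)$ is $\delta$-far from monotone and that, for some
$s\in[n]$ and $\tau>0$,
\[
\text{at least $s-1$ weights are at most $-\tau$}\qquad\text{and}\qquad
\sum_{j:\,w_j<0}w_j^2\le Ls\tau^2.
\]
Then with probability at least $1/2$, it either rejects or selects a bi-chromatic edge of
weight in $(0,\tau/4]$.
\end{lemma}

\begin{proof}
The first sentence is immediate. Let $G$ be a set of $s-1$ indices with weights at most
$-\tau$, and put
\[
s_k=s/2^k,\qquad t_k=\tau\sqrt{s_k}/40.
\]
Let $K$ be the least $k\ge0$ with $s_k<100$. Then $K<L$ and $t_K<\tau/4$, while $s_k\ge50$
for $1\le k\le K$. Call stage $k$ \emph{good} if it rejects or selects an edge of weight less
than $t_k$. Fix $k\le K$, and condition on any history in which the earlier stages were
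good and did not reject. We bound the probability that stage $k$ is not good.

\medskip\noindent{\bf Many edges are recorded.}
If $k\ge1$, then $|\bT_k\cap G|$ has mean at least $s_k-1/2$ and variance at most $s_k$. By
Chebyshev's inequality, except with probability $4s_k/(s_k-1)^2\le5/s_k$, we have
\begin{equation}\label{eq:manyG}
|\bT_k\cap G|\ge s_k/2.
\end{equation}
Fix $\bT_k$, assuming \eqref{eq:manyG} if $k\ge1$. We claim that each attempt has
$g(\bx)\ne g(\bx^{\oplus\bR})$ with probability at least $\delta$, whatever happened in
earlier attempts. Recall that only directions of positive weight are deleted from $T$.
For $k=0$, the set $T$ thus contains all directions of negative weight, and the claim is
Lemma~\ref{lem:structure}(a).

For $k\ge1$, we have $U=\{u,u^{\oplus j}\}$, a bi-chromatic edge with $0<w_j<t_{k-1}$. If
flipping $\bR$ changes the value at neither endpoint, then the translated edge is still
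bi-chromatic, and \eqref{eq:margin} gives $|w\cdot u^{\oplus\bR}-\theta|\le2t_{k-1}$. But
$u^{\oplus\bR}$ is uniform on the coordinates in $T$ and fixed elsewhere, and
$T\supseteq\bT_k\cap G$. By Fact~\ref{fact:LO} and \eqref{eq:manyG}, this happens with
probability at most
\[
\frac{1+2t_{k-1}/\tau}{\sqrt{s_k/2}}
=\frac{1}{\sqrt{s_k/2}}+\frac1{10}\le\frac3{10}.
\]
Since $\bx$ is a random endpoint, its value changes with probability at least
$7/20\ge\delta$. This proves the claim. By a Chernoff bound, the stage either rejects or
records at least $m$ edges, except with probability $e^{-m/4}\le1/(10L)$.

\medskip\noindent{\bf Few recorded edges are heavy.}
Let $H=\{j:w_j\ge t_k\}$. Lemma~\ref{lem:structure}(b) with $\sigma=\tau\sqrt{Ls}$ gives
$|H|\le6400\,L\,2^k/\delta^2$. The recorded edges have distinct directions, all in $\bT_k$.
Hence the probability that at least $m$ edges are recorded and the selected one has its
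direction in $H$ is at most
\[
\frac{\E|\bT_k\cap H|}{m}\le\frac{6400L}{\delta^2m}\le\frac1{10L}.
\]

Summing over the stages, the probability that some stage $k\le K$ is reached and is not
good is at most $\sum_{k=1}^K5/s_k+L\cdot2/(10L)\le1/5+1/5$. Outside this event, either the
subroutine rejects or stage $K$ selects an edge of weight less than $t_K<\tau/4$.
\end{proof}

\section{The algorithm and its analysis}\label{sec:algorithm}

\subsection{The algorithm}

Every function is within distance $1/2$ of a constant, so we may assume that $\eps\le1/2$.

\begin{framed}
\noindent Algorithm {\tt Test-LTF}$(f,\eps)$

\smallskip\noindent{\bf Input:} Oracle access to an LTF $f$ and a parameter
$0<\eps\le1/2$.

\noindent{\bf Output:} ``monotone'' or ``non-monotone.''
\begin{enumerate}
\item Call {\tt Probe}$(f,\eps/100)$.
\item Let $D=\lceil10^4L^2/\eps^2\rceil$. For each power of two $s\le n$, run $100D$
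independent \emph{rounds}:
\begin{enumerate}
\item Draw a $1/(Ds)$-random subset $\bS$ of $[n]$ and a uniform $\by\in\bn$.
\item Call {\tt Descend}$(f_{\bS\gets\by},\eps/2)$.
\item For each endpoint $z$ of each selected edge, call
{\tt Probe}$(f_{([n]\setminus\bS)\gets z},1/4)$.
\end{enumerate}
\item If no call has rejected, output ``monotone.''
\end{enumerate}
\end{framed}

\subsection{Key property of a round}

\begin{lemma}\label{lem:round}
Let $f(x)=\sign(w\cdot x-\theta)$ be $\eps$-far from monotone, and suppose that every
variable of negative weight has influence less than $\eps/100$. Then a round that uses the
value $s$ from Lemma~\ref{lem:scale} rejects with probability at least $1/(60D)$.
\end{lemma}

\begin{proof}
Take $\tau$ from Lemma~\ref{lem:scale}, let $G$ be a set of $s$ indices with weights at
most $-\tau$, and put $q=1/(Ds)$. Then $|\bS\cap G|=1$ with probability
$sq(1-q)^{s-1}\ge1/(2D)$. Condition on $\bS\cap G=\{i\}$, for an arbitrary $i\in G$. Now
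$\bS\setminus\{i\}$ is a $q$-random subset of $[n]\setminus G$. Write
$\xi(x)=\sum_{j\in\bS\setminus\{i\}}w_jx_j$, and consider three events determined by $\bS$
and $\by$:
\begin{enumerate}
\item[$E_1$:] $\Pr_{\bx}[0\le\xi(\bx)\le\tau/2]\ge1/4$;
\item[$E_2$:] $\by_i=-1$ and $-\tau/2\le\xi(\by)\le0$;
\item[$E_3$:] $\dist(f,f_{\bS\gets\by})\le\eps/2$.
\end{enumerate}

\noindent{\bf The three events hold together with probability at least $1/12$.}
By Lemma~\ref{lem:scale}, the sum $\sum_{j\in\bS\setminus\{i\}}\min(w_j^2,\tau^2)$ has
expectation at most $5qL^2s\tau^2/\eps^2\le\tau^2/2000$. So with probability at least
$0.99$ it is at most $\tau^2/8$. In that case no term is truncated, so
$\E_{\bx}[\xi(\bx)^2]\le\tau^2/8$. Chebyshev's inequality gives
$\Pr_{\bx}[|\xi(\bx)|\le\tau/2]\ge1/2$, and $E_1$ follows because $\xi(\bx)$ is symmetric.
Given any $\bS$ satisfying $E_1$, symmetry also shows that $E_2$ has probability at least
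$1/8$.

For $E_3$, let $\bR=\{j\in\bS:\bx_j\ne\by_j\}$. This set is independent of $\bx$. It
consists of a $(q/2)$-random subset of $[n]\setminus G$ and, with probability $1/2$, the
index $i$. By the triangle inequality and Fact~\ref{fact:peres},
\[
\E[\dist(f,f_{\bS\gets\by})]=\Pr[f(\bx)\ne f(\bx^{\oplus\bR})]
\le\sqrt{q/2}+\tfrac12\Inf_i(f)\le\eps/100.
\]
So $E_3$ fails with probability at most $1/50$. All three events therefore hold with
probability at least $0.99/8-1/50\ge1/12$.

\medskip\noindent{\bf Given the three events, the round rejects with probability at least
$5/12$.}
Fix such outcomes $S$ and $y$, and let $g=f_{S\gets y}$. By $E_3$, the LTF $g$ is
$(\eps/2)$-far from monotone. Its weights are those of $f$ with some replaced by zero, and
the $s-1$ weights in $G\setminus\{i\}$ are unchanged. Lemma~\ref{lem:descend} applies: with
probability at least $1/2$, Step~2(b) rejects or selects a bi-chromatic edge of $g$ of
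weight in $(0,\tau/4]$.

In the latter case, let $z$ be the endpoint with $g(z)=1$. By \eqref{eq:margin},
\[
\mu:=\sum_{j\in S}w_jy_j+\sum_{j\notin S}w_jz_j-\theta\in[0,\tau/2].
\]
Let $h=f_{([n]\setminus S)\gets z}$. For any $x$ with $x_i=-1=y_i$, we have
$h(x)=\sign(\mu+\xi(x)-\xi(y))$. If moreover $0\le\xi(x)\le\tau/2$, then by $E_2$ the
argument of the sign lies in $[0,3\tau/2]$. Flipping $x_i$ lowers it by $2|w_i|\ge2\tau$,
and so changes the value of $h$. Since $\xi$ does not depend on $x_i$, the event $E_1$ gives
$\Inf_i(h)\ge1/4$. By Lemma~\ref{lem:probe}, Step~2(c) then rejects with probability at
least $5/6$.

\medskip
Altogether, the round rejects with probability at least
$\frac1{2D}\cdot\frac1{12}\cdot\frac5{12}\ge\frac1{60D}$.
\end{proof}

\subsection{Final analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\tt Test-LTF} rejects only on finding an anti-monotone edge of $f$ or of a restriction of
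$f$, so it never rejects a monotone function.

Let $f$ be $\eps$-far from monotone. If some variable of negative weight has influence at
least $\eps/100$, then Step~1 rejects with probability at least $5/6$, by
Lemma~\ref{lem:probe}. Otherwise, Lemma~\ref{lem:round} shows that the $100D$ rounds with
the right value of $s$ all fail to reject with probability at most $e^{-100/60}<1/3$.

Step~1 makes $O(L^3/\eps^3)$ queries. There are $O(LD)=O(L^3/\eps^2)$ rounds. Each makes
$O(L^4/\eps^3)$ queries in Step~2(b) and at most $2L\cdot O(L^3)$ in Step~2(c). The total
is $O(L^7/\eps^5)=O(\log^7n/\eps^5)$.
\end{proof}

\end{document}
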